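\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathscr{E}}
\newcommand{\bV}{\mathscr{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Influence curves and exact propagation]{Influence curves and exact propagation\\ for first-order systems}
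\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the support of the solution of the evolution equation given by an essentially self-adjoint first-order differential operator with a generic time-independent potential. At every time, it is the closure of the set reached from the initial support by curves whose velocities lie in the convex hull of the numerical range of the symbol. No ellipticity, completeness or condition on multiplicities is required.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a formally self-adjoint first-order differential operator on a vector bundle over a manifold $M$. Where is a solution of $(\partial_t-\I D)u=0$ to be found at time $t$? Theorems on finite propagation speed name places where it cannot be. Does it reach all the others?

Cowling and Martini \cite[Theorem 7.4]{CM} proved that an energy-preserving solution that starts in a compact set $K$ is supported at time $t$ in the ball $\bar B_D(K,|t|)$ of a sub-Finsler distance, as long as this ball stays compact. In this paper we replace their inclusion by an equality. The symbol of $D$ determines a compact convex set $C_x$ of velocities at each point $x$. Write $J_t(K)$ for the set reached from $K$ at time exactly $t$ by \emph{influence curves}, that is, curves whose velocities lie in these sets. This set is contained in $\bar B_D(K,|t|)$, and is often much smaller. Our main result, Theorem~\ref{thm:main}, shows that if $D$ is essentially self-adjoint and $f$ is any square-integrable section, then
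\begin{equation}\label{eq:main}
\supp \E^{\I t(\bar D+V)}f=\overline{J_t(\supp f)}\qquad\forall\ t\in\R
\end{equation}
for a residual set of bounded smooth hermitean potentials $V$, while the left side is contained in the right side for every such potential. Consequently, no bound that depends only on the symbol can be better, for any operator, any initial datum or any time. We also treat arbitrary self-adjoint extensions. The restriction to generic $V$ cannot be dropped, as Huygens' principle shows.

The upper bound by influence curves is not new for hyperbolic systems on $\R^n$. It goes back to Leray, and was proved in great generality by Joly, M\'etivier and Rauch \cite{JMR} and by Rauch \cite{Rauch}; the domains of determinacy in \cite{JMR} are described there as nearly optimal. For distance bounds on manifolds that need not be complete, see \cite{MM,MP}. We include a short proof of the version that we need, based on the continuity equation, which is used in a similar way in \cite{EM}.

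What is new is the reverse inclusion. For constant coefficients, the comparison between the support and the propagation cone is the subject of the theory of lacunas \cite{ABG}; see \cite{GS} for its connection with numerical ranges. Beauchard, Perrin and Pozzoli \cite{BPP} show that the finite propagation bound gives the minimal time for controlling the Klein--Gordon equation on tori of dimension $1$ and $2$ by time-dependent potentials. We know of no earlier result like \eqref{eq:main} for general systems, whose symbols may degenerate and have eigenvalues of varying multiplicity.

The proof uses a large potential to hold a wave in a line subbundle, where it is transported by a vector field of our choice. This is the mechanism of the quantum Zeno effect \cite{FP}, and we implement it by geometric optics \cite{Lax}. Analyticity in the potential then takes us from large complex potentials to small hermitean ones. The difficulty is that $V$ does not depend on time, whereas a curve of prescribed duration may visit a point repeatedly, with different velocities. In Section~\ref{sec:geometry} we reduce such visits to simple crossings, and in Section~\ref{sec:waves} we show that one potential can carry two waves through a crossing, at different frequencies. Section~\ref{sec:main} contains the theorems on propagation, and Section~\ref{sec:examples} shows why their hypotheses are needed.

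\subsection{Notation and Background}
The manifold $M$ is smooth, $\sigma$-compact, $n$-dimensional and without boundary, and carries a smooth positive measure. The operator $D$ has smooth coefficients, acts on a hermitean bundle $\bE$ of finite rank, and has domain $C^\infty_{\mathrm c}(\bE)$; its closure and adjoint in $L^2(\bE)$ are $\bar D$ and $D^*$. Fibre and $L^2$ inner products are written $\langle\cdot,\cdot\rangle$ and $\llangle\cdot,\cdot\rrangle$, and are linear in the first variable; $ww^*$ is the map $z\mapsto\langle z,w\rangle w$. Bump functions are smooth and compactly supported, with values in $[0,1]$.

Set $A=-\I D$, and define its symbol $S$ by
\[
A(hu)=hAu+S(\D h)u
\]
for scalar functions $h$. Then $S(\xi)$ is hermitean for real $\xi$. For $w\in\bE_x$, define $v(w)\in T_xM$ by
\[
\xi(v(w))=\langle S(\xi)w,w\rangle\qquad\forall\ \xi\in T_x^*M,
\]
and let $C_x$ be the convex hull of $\{v(w):w\in\bE_x,\ |w|=1\}$. If $w$ is a smooth unit section over an open set, then $X_w$ denotes the vector field $v(w)$.

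An \emph{influence curve} is an absolutely continuous curve $\gamma$ such that $\gamma'(s)\in C_{\gamma(s)}$ for almost all $s$. When $t\geq0$, the set $J_t(K)$ consists of the points $\gamma(t)$, where $\gamma\colon[0,t]\to M$ is an influence curve and $\gamma(0)\in K$. We define $J_{-t}(K)$ in the same way, with $-D$ in place of $D$; this replaces $C_x$ by $-C_x$. For compact $K$, set
\[
R_\pm(K)=\sup\Bigl\{T\geq0:\bigcup_{0\leq t\leq T}J_{\pm t}(K)\text{ is relatively compact}\Bigr\}.
\]

The subunit vectors of \cite{CM} are the $v$ such that $|\xi(v)|\leq\|S(\xi)\|$ for all $\xi$, so they form the convex hull of $C_x\cup-C_x$. Hence $J_t(K)\subseteq\bar B_D(K,|t|)$, and both $R_\pm(K)$ are at least the time $R_D(K)$ up to which \cite[Theorem 7.4]{CM} applies. We use the fact that a compactly supported element of $\dom D^*$ lies in $\dom\bar D$ \cite[Proposition 6.1]{CM}.

Finally, $\bV$ is the real Fr\'echet space of bounded smooth hermitean sections of $\End\bE$, with the topology of uniform convergence on $M$ and locally uniform convergence of all derivatives. A subset of $\bV$ is \emph{residual} if it contains a countable intersection of dense open sets; it is then dense. Adding $V\in\bV$ to $D$ changes neither the symbol nor the domains of the self-adjoint extensions.

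\section{The geometry of influence curves}\label{sec:geometry}

In this section and the next, we fix a point $x_0$, an open set $W\subseteq M$ and an open interval $I\subseteq(0,\infty)$. A curve $\gamma\colon[0,T]\to M$ is called \emph{suitable} if $\gamma(0)=x_0$, $\gamma(T)\in W$ and $T\in I$. Starting from any suitable influence curve, we produce one with very simple self-intersections.

\subsection{Chains and tracks}

\begin{definition}
A \emph{piece} is a nonconstant integral curve of a field $X_w$, defined on a compact interval; its velocity never vanishes. A \emph{chain} is a concatenation of finitely many pieces. A junction of two pieces is \emph{sharp} if the two velocities there are linearly independent, and is a \emph{cusp} if they point in opposite directions. A \emph{track} is a smooth immersed curve $\gamma$ such that $\gamma'(s)=v(w(s))$ for a smooth family of unit vectors $w(s)\in\bE_{\gamma(s)}$.
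\end{definition}

An embedded arc of a track is a piece, since $w$ extends to a neighbourhood of the arc. When we alter part of a chain, it is understood that afterwards we follow the same fields as before for the same times. If the end of the altered part moves only slightly, then so do all later positions and velocities.

The first lemma is a form of the relaxation theorem of control theory; compare \cite[\S4.4]{CM}.

\begin{lemma}\label{lem:chain}
Let $\gamma\colon[0,T]\to M$ be an influence curve. If $S$ vanishes at $\gamma(0)$, then $\gamma$ is constant. Otherwise $\gamma$ is a uniform limit of chains with the same initial point and duration.
\end{lemma}
\begin{proof}
The first statement follows from Gronwall's inequality. For the second, we work in finitely many charts with unitary trivialisations, and write $X_e$ for the field given by a constant unit vector $e$. These fields are uniformly bounded and Lipschitz near $\gamma$. Divide $[0,T]$ into steps of length $h$. By convexity,
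\[
\gamma(s+h)-\gamma(s)=h\sum_k\lambda_kX_{e_k}(\gamma(s))+O(h^2)
\]
for a finite convex combination. Start at distance $d$ from $\gamma(s)$ and follow the $X_{e_k}$ in turn for times $\lambda_kh$. We then end within $(1+O(h))d+O(h^2)$ of $\gamma(s+h)$, so the total error is $O(h)$.

All the fields $X_e$ vanish where $S$ does, so the curve constructed never meets such a point. At any other point, $X_e\neq0$ for a dense set of $e$. Hence, by moving each $e_k$ by at most $h$, we may ensure that no piece is constant.
\end{proof}

\begin{lemma}\label{lem:smooth}
A chain without cusps is a uniform limit of tracks with the same initial point and duration, which converge in $C^1$ away from the times of the junctions. There is a positive $\eta$ such that all these tracks are injective on all intervals of length $\eta$.
\end{lemma}
\begin{proof}
Let $w_-$ and $w_+$ be the sections used before and after a junction $x$. Choose a real function $\theta$ such that $X_{w_\pm}\theta>0$ at $x$. Multiplying $w_+$ by a unimodular factor does not change $X_{w_+}$, so we may suppose that $\RE\langle S(\D\theta)w_-,w_+\rangle\geq0$ at $x$. Then the sections
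\begin{equation}\label{eq:interp}
w_\kappa=\frac{(1-\kappa)w_-+\kappa w_+}{|(1-\kappa)w_-+\kappa w_+|},\qquad 0\leq\kappa\leq1,
\end{equation}
are well defined near $x$, and $X_{w_\kappa}\theta$ has a positive lower bound there. Let $\kappa$ pass smoothly from $0$ to $1$ during a time $\delta$ after the junction, and do this at each junction in turn. The resulting tracks converge as claimed when $\delta\to0$. They are uniformly locally injective because $\theta$ increases near the junction, and because of the $C^1$ convergence elsewhere.
\end{proof}

\subsection{Removal of cusps}
Let $\Omega$ be the open set of points $x$ where $C_x$ spans a space of dimension at least $2$. If an arc of a piece or track avoids $\Omega$, then every field $X_w$ is tangent to it. By uniqueness for ordinary differential equations, we deduce the following.
\begin{itemize}
\item[($*$)] A piece that meets such an arc runs along it, in one direction or the other, until the piece or the arc ends.
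\end{itemize}

\begin{lemma}\label{lem:cusp}
If there is a suitable chain, then there is one without cusps.
\end{lemma}
\begin{proof}
A cusp in $\Omega$ may be replaced by two sharp junctions, by inserting a short piece whose velocity is not parallel to those at the cusp. Call the other cusps \emph{bad}. It suffices to show how to reduce the number of bad cusps of a suitable chain $\gamma$. Note that a junction that is not a bad cusp does not become one under small perturbations.

Let $[a,b]$ be the largest interval that contains the time of the last bad cusp and on which $\gamma$ avoids $\Omega$; possibly $a=b$. If $[a,b]=[0,T]$, shorten the last piece if necessary so that $\gamma(T)\neq\gamma(0)$. At a cusp of $\gamma|_{[a,b]}$, one piece retraces the other, by ($*$). Delete the retraced portion from both, so that at least one piece disappears, and repeat. We arrive at a chain $\alpha$ from $\gamma(a)$ to $\gamma(b)$ without cusps, or at a single point, having saved a time $\sigma\geq0$. In either case, what is left contains a point $z\notin\Omega$ near which there are unit sections $w_\pm$ such that $X_{w_\pm}(z)$ are nonzero and point in opposite directions. Indeed, take the base of the last portion deleted, or the original cusp if nothing was deleted. We now have to spend the time $\sigma$.

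\emph{Case 1: $\alpha$ is not a single point.} If $a>0$, then the junction of $\gamma|_{[0,a]}$ and $\alpha$ is not a cusp. Otherwise ($*$) would show that $\gamma$ avoids $\Omega$ just before time $a$, contradicting maximality. The same holds at $b$.

Take a short closed arc that contains $z$ and lies in one piece of $\alpha$. We may suppose that $w_-$ is the section defining this piece, and that $X_{w_+}$ points backwards along the arc. The vectors $w_\pm$ are linearly independent, as their velocities differ, so \eqref{eq:interp} makes sense. Each $X_{w_\kappa}$ is tangent to the arc. Let $\kappa_0$ be the least $\kappa$ for which $X_{w_\kappa}$ vanishes somewhere on it. The time that $X_{w_\kappa}$ takes to traverse the arc is continuous for $\kappa\in[0,\kappa_0)$. It tends to infinity as $\kappa\to\kappa_0$, by Fatou's lemma, because the limiting speed is Lipschitz and has a zero. For some $\kappa$, we therefore lose exactly the time $\sigma$, and we create no cusps.

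\emph{Case 2: $\alpha$ is the point $z$.} Write $X_\pm$ for $X_{w_\pm}$, and choose a $1$-form $\ell$ such that $\ell(X_+)>0>\ell(X_-)$ near $z$. The smooth field
\[
Y=\frac{\ell(X_+)X_--\ell(X_-)X_+}{\ell(X_+)-\ell(X_-)}
\]
takes its values in the sets $C_x$. It vanishes at all points near $z$ outside $\Omega$, including $z$, since $X_+$ and $X_-$ are parallel there. Hence, if $p\in\Omega$ is close to $z$, then the integral curve of $Y$ from $p$ stays in $\Omega$ and close to $z$ for the time $\sigma$. By Lemma~\ref{lem:chain}, so does some chain from $p$ of duration $\sigma$ (none is needed if $\sigma=0$).

Delete $\gamma|_{[a,b]}$. If $a>0$, then by maximality we may shorten the preceding piece slightly so that it ends at such a point $p$, and insert the chain there. If $a=0$, then $b<T$, and we insert it at such a point $p$ near the start of the following piece. All the new junctions lie in $\Omega$.

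In both cases we obtain a suitable chain with fewer bad cusps.
\end{proof}

\subsection{General position}
We say that a track is in \emph{general position} if it visits only finitely many points more than once, visits each of these exactly twice and with linearly independent velocities, and visits each of its endpoints only once.

\begin{proposition}\label{prp:general}
If there is a suitable influence curve, then there is one that is either
\begin{enumerate}[(a)]
\item an integral curve of a single field $X_w$, or
\item a track in general position.
\end{enumerate}
\end{proposition}
\begin{proof}
If $S$ vanishes at $x_0$, then the curve is constant and (a) holds. Otherwise, Lemmas~\ref{lem:chain}, \ref{lem:cusp} and \ref{lem:smooth} give a suitable track $\gamma$. As $\gamma$ is immersed, the set
\[
\Lambda=\{(s,s'):s<s',\ \gamma(s)=\gamma(s')\}
\]
is compact.

Suppose first that $\gamma$ avoids $\Omega$ on $[s,s']$ for some $(s,s')\in\Lambda$, and take $s'-s$ minimal. Then $\gamma$ is injective on $[s,s')$. The two ends of this loop lie on an integral curve of any $X_w$ that does not vanish at $\gamma(s)$, on opposite sides of $\gamma(s)$. Thus the loop is a smoothly embedded circle $\Gamma$ to which all the fields $X_w$ are tangent. It follows that the whole of $\gamma$ winds monotonically around $\Gamma$.

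For $p\in\Gamma$, let $m(p)\geq1$ be the number of visits to $p$, and let $c(p)$ be the harmonic mean of the speeds at these visits. Then $c$ is positive and piecewise continuous, and $T=\int_\Gamma m(p)/c(p)\,\D p$. Since the unit sphere of $\bE_p$ is connected, $c(p)$ is the forward speed of $v(e)$ for some unit vector $e$. Cut $\Gamma$ into short arcs, and on each choose a unit section whose speed is uniformly close to $c$. Join these sections using \eqref{eq:interp}, where $\kappa$ is now a function of position that changes over much shorter arcs, and the unimodular factors are functions that equal $1$ away from the junctions. The speed on the joining arcs has a positive lower bound independent of their length. We obtain a smooth unit section on $\Gamma$, which we extend to a neighbourhood, whose field covers the route of $\gamma$ in a time close to $T$. So (a) holds.

Suppose now that there is no such loop. By compactness of $\Lambda$, there are finitely many times at which $\gamma$ lies in $\Omega$, such that one of them is strictly between $s$ and $s'$ whenever $(s,s')\in\Lambda$. These times divide $\gamma$ into embedded arcs. At each of them, insert a short piece whose velocity is not parallel to $\gamma'$. We obtain a suitable chain whose junctions are all sharp and whose pieces $\gamma_1,\dots,\gamma_N$ are embedded. These properties persist when the durations $\tau_1,\dots,\tau_N$ are changed slightly.

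We adjust the durations one at a time. Let $\Sigma_j$ be the chain formed by the first $j$ pieces, with the last one prolonged a little. Suppose that $\tau_1,\dots,\tau_{j-1}$ have been fixed so that $\Sigma_j$ has finitely many multiple points, all double and with independent velocities, none of which is $x_0$ or a junction. This is trivially so when $j=1$. Let $F(\tau,s)$ be the point reached from $\gamma_j(\tau)$ by following the next field for time $s$. Since the junction is sharp and flows preserve linear independence, $F$ is an immersion for $\tau$ near $\tau_j$ and $s$ in a slight prolongation of $[0,\tau_{j+1}]$.

Cover this parameter set by finitely many rectangles, on each of which $\tau=\pi(F(\tau,s))$ for a smooth function $\pi$ on an open subset of $M$. If $F(\tau,\cdot)$ is tangent to a piece $\gamma_i$ of $\Sigma_j$ at a common point, then $\tau$ is a critical value of one of the functions $\pi\circ\gamma_i$. Moreover, a given point lies on $F(\tau,\cdot)$ for only finitely many $\tau$. By Sard's theorem, for almost all $\tau$ the arc $F(\tau,\cdot)$ is nowhere tangent to $\Sigma_j$, and misses $x_0$ and the junctions and multiple points of $\Sigma_j$. Intersections with independent velocities are isolated, hence finite in number. Taking such a $\tau$ as the new $\tau_j$ completes the inductive step. At the end, choose $\tau_N$ so that the final point is not multiple.

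Finally, apply Lemma~\ref{lem:smooth}. By uniform local injectivity, the self-intersections of the approximating tracks occur at pairs of times close to those for the chain, where the convergence is $C^1$. Near each such pair there is at most one, and its velocities are independent. So (b) holds.
\end{proof}

\section{Waves along a curve}\label{sec:waves}

\subsection{Guides}
Given a local diffeomorphism $\iota\colon\cT\to M$, we pull back $\bE$, $A$, $S$ and sections of $\End\bE$ to $\cT$ without changing notation.

\begin{definition}
A \emph{guide} consists of a local diffeomorphism $\iota\colon\cT\to M$, a smooth unit section $w$ and a smooth real function $\phi$ on $\cT$, an integral curve $\beta\colon[0,T]\to\cT$ of $X_w$, and $G\in C^\infty_{\mathrm c}(\End\bE)$, such that
\begin{enumerate}[(i)]
\item $G+G^*\geq0$ on $M$;
\item $\ker(G+\I S(\D\phi))=\C w$ at every point of $\cT$;
\item $\iota\circ\beta$ is suitable;
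\item $x_0$ has a neighbourhood $O$ such that $\iota$ maps $\iota^{-1}(O)$ bijectively onto $O$, and there $\phi=0$ and $G=1-ww^*$.
\end{enumerate}
\end{definition}

Note that $G$ lives on $M$, and must serve all the sheets of $\cT$ at once. Where there is only one sheet, we may use
\begin{equation}\label{eq:G0}
G_0=1-ww^*-\I S(\D\phi).
\end{equation}
The next two lemmas deal with two sheets. Write $h_\xi(w,w')$ for $\langle S(\xi)w,w'\rangle$.

\begin{lemma}\label{lem:two}
Suppose that $w_1,w_3\in\bE_q$ and $\nu\in T_q^*M$ satisfy $h_\nu(w_3,w_1)=0$ and $h_\nu(w_1,w_1)>0>h_\nu(w_3,w_3)$. Let $\Pi$ be the orthogonal projection onto $\{w_1,w_3\}^\perp$, set $y=S(\nu)w_3$, and define
\[
G=\Pi-\I\,h_\nu(w_3,w_3)^{-1}yy^*.
\]
Then $G+G^*\geq0$, $\ker G=\C w_1$ and $\ker(G+\I S(\nu))=\C w_3$.
\end{lemma}
\begin{proof}
The hypotheses imply that $w_1$ and $w_3$ are linearly independent and that $S(\nu)$ annihilates neither. Both $G$ and $G+\I S(\nu)$ have hermitean part $\Pi$, so their kernels lie in the span of $w_1$ and $w_3$. It remains to observe that $Gw_1=0$ and $Gw_3=-\I S(\nu)w_3$.
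\end{proof}

The two vectors that arrive at a crossing need not satisfy these hypotheses. However, we can deform one of them so that they do, while it continues to cross the path of the other.

\begin{lemma}\label{lem:deform}
Suppose that $w_1,w_2\in\bE_q$ and $\theta\in T_q^*M$ satisfy $v(w_1)\neq0$ and $\theta(v(w_1))=0<\theta(v(w_2))$. Then there exists $\nu\in T_q^*M$ such that $h_\nu(w_1,w_1)>0$ and the vectors
\begin{equation}\label{eq:deform}
w^\kappa=w_2-\kappa\,\frac{h_\nu(w_2,w_1)}{h_\nu(w_1,w_1)}\,w_1
\end{equation}
satisfy $\theta(v(w^\kappa))>0$ for all $\kappa\in[0,1]$, $h_\nu(w^1,w_1)=0$ and $h_\nu(w^1,w^1)<0$.
\end{lemma}
\begin{proof}
Choose $\xi$ such that $\xi(v(w_1))=1$, and let $\nu=\xi-c\theta$, where $c>0$. Then $h_\nu(w_1,w_1)=1$ and $h_\nu(w^1,w_1)=0$. With $a=h_\xi(w_2,w_1)$ and $b=h_\theta(w_2,w_1)$, we find that
\begin{align*}
h_\theta(w^\kappa,w^\kappa)&=h_\theta(w_2,w_2)+2\kappa\bigl(c|b|^2-\RE(\bar ab)\bigr),\\
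h_\nu(w^1,w^1)&=h_\xi(w_2,w_2)-c\,h_\theta(w_2,w_2)-|a-cb|^2.
\end{align*}
Whether or not $b=0$, the first expression is positive and the second is negative when $c$ is large.
\end{proof}

\begin{proposition}\label{prp:guide}
If there is a suitable influence curve, then there is a guide.
\end{proposition}
\begin{proof}
Take $\gamma$ as in Proposition~\ref{prp:general}. In case (a), let $\cT$ be a small neighbourhood of its image, let $\phi=0$, and let $G$ be $1-ww^*$ times a bump function equal to $1$ on $\cT$.

In case (b), extend $\gamma$ to a local diffeomorphism $\iota$ from a neighbourhood $\cT_0$ of $[0,T]\times\{0\}$ in $\R\times\R^{n-1}$, and extend $w$ to a unit section over $\cT_0$. Then $\beta_0(s)=(s,0)$ is an integral curve of $X_w$. List the double points as $q_k=\gamma(s_k)=\gamma(s_k')$, where $s_k<s_k'$ and $s_1'<\dots<s_m'$.

\emph{Local data.} Take small disjoint coordinate balls $O_k$ around the $q_k$, away from $x_0$, which $\gamma$ meets only in two arcs. Let $O_k^1$ and $O_k^2$ be the sheets over $O_k$ through $\beta_0(s_k)$ and $\beta_0(s_k')$. On these, $w$ gives two sections $w_1$ and $w_2$ over $O_k$. Choose a function $\theta_k$ on $O_k$ that vanishes on the first arc, such that $X_{w_2}\theta_k>0$. Choose also a real function $\phi_k$ whose differential at $q_k$ is the covector that Lemma~\ref{lem:deform} provides for $\D\theta_k$.

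Define $w^\kappa$ on $O_k$ by \eqref{eq:deform} with $\nu=\D\phi_k$, and normalise it to have unit length. After shrinking $O_k$, we have $X_{w^\kappa}\theta_k\geq c>0$ for all $\kappa\in[0,1]$, and Lemma~\ref{lem:two} applies throughout $O_k$ to $w_1$, $w^1$ and $\D\phi_k$. It gives a smooth section $G_k$ of $\End\bE$ over $O_k$. Finally, take a bump function $\chi_k$ supported in $O_k$ and equal to $1$ on a smaller ball $O_k'$ around $q_k$. Define $\phi$ to be $\chi_k\phi_k$ on each $O_k^2$, and $0$ elsewhere in $\cT_0$.

\emph{Modification of $w$.} Let $\omega$ be a bump function on $\R$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a small positive $\delta$, set $\delta_k=\delta^{m+1-k}$. On each $O_k^2$, replace $w$ by $w^\kappa$, where $\kappa=\chi_k\,\omega(\theta_k/\delta_k)$. Let $\beta$ be the integral curve of the new field that starts at $\beta_0(0)$.

Fix $\eta>0$ so small that the intervals of radius $\eta$ around all the times $s_k$ and $s_k'$ are disjoint and are mapped by $\gamma$ into the corresponding $O_k'$. The new field differs from the old by a bounded amount, and only in the slabs $\{|\theta_k|\leq2\delta_k\}\cap\supp\chi_k$ in the sheets $O_k^2$. As long as $\beta$ stays close to $\beta_0$, it can be in the $k$th slab only when $|s-s_k'|\leq\eta$. During this interval $\theta_k$ increases at rate at least $c$, so $\beta$ spends a time at most $4\delta_k/c$ in the slab. By Gronwall's inequality, for small $\delta$ the curve $\beta$ exists on $[0,T]$, and
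\begin{equation}\label{eq:gronwall}
|\beta(s)-\beta_0(s)|\leq L\sum_{k\,:\,s_k'-\eta\leq s}\delta_k ,
\end{equation}
where $L$ is independent of $\delta$. In particular, $\iota\circ\beta$ is suitable.

Suppose that two distinct points of $\beta$ have the same image under $\iota$. For small $\delta$, by compactness and the local injectivity of $\iota$, they are $\beta(s)\in O_k^1$ and $\beta(s')\in O_k^2$ for some $k$, where $|s-s_k|\leq\eta$, and their image lies in $O_k'$. At this time $s$, only indices less than $k$ contribute to \eqref{eq:gronwall}, so $|\theta_k(\iota\beta(s))|=O(\delta\delta_k)$. Once $\delta$ is small enough, the image therefore lies in the open set
\[
P_k=O_k'\cap\{|\theta_k|<\delta_k\}.
\]
Over $P_k$, the pair $(w,\phi)$ is $(w_1,0)$ on the first sheet and $(w^1,\phi_k)$ on the second. Hence $G_k$ satisfies (ii) on both.

\emph{Construction of $G$.} Fix $\delta$. By compactness, there are compact sets $Q_k\subseteq P_k$ and a neighbourhood $\cT$ of the image of $\beta$ such that $\iota|_{\cT}$ is one-to-one except over the $Q_k$, and the part of $\cT$ over $P_k$ lies in $O_k^1\cup O_k^2$. Take bump functions $\zeta_k$ supported in $P_k$ and equal to $1$ near $Q_k$. With $G_0$ as in \eqref{eq:G0}, define on $\iota(\cT)$
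\[
G=\sum_{k=1}^m\zeta_kG_k+\zeta_0G_0,\qquad\text{where}\quad\zeta_0=1-\sum_{k=1}^m\zeta_k.
\]
Then $G+G^*\geq0$, and $G+\I S(\D\phi)$ annihilates $w$. Its kernel is exactly $\C w$: where $\zeta_0=0$, this follows from Lemma~\ref{lem:two}, and where $\zeta_0>0$, its hermitean part is at least $\zeta_0(1-ww^*)$. To finish, multiply $G$ by a bump function supported in $\iota(\cT)$ and equal to $1$ near the image of $\iota\circ\beta$, and shrink $\cT$ accordingly. Condition (iv) holds because $x_0$ lies outside the $O_k$.
\end{proof}

\subsection{Approximate solutions}

\begin{proposition}\label{prp:signal}
Suppose that $\tilde D$ is a self-adjoint extension of $D$, that $f\in L^2(\bE)$ and $x_0\in\supp f$, and that there is a suitable influence curve. Then there exist $B\in C^\infty_{\mathrm c}(\End\bE)$ and $T\in I$ such that $\E^{T(\I\tilde D-B)}f$ does not vanish almost everywhere in $W$.
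\end{proposition}
\begin{proof}
Take a guide. We may suppose that $x_0$ lies in the support of the function $\langle f,w\rangle$ on $O$. If it does not, choose a smooth section $e$, compactly supported in $O$, such that $x_0\in\supp\langle f,e\rangle$. On $O$, replace $w$ by the normalisation of $w+\varepsilon e$, and $G$ by the corresponding $1-ww^*$. For small $\varepsilon>0$, the new integral curve from $\beta(0)$ stays in $\cT$ and ends over $W$, so we still have a guide.

Hence there is a smooth function $a_0$, supported as close to $\beta(0)$ as we wish, such that $\llangle f,a_0w\rrangle\neq0$. Solve the scalar transport equation
\[
\partial_ta+X_wa+\langle Aw,w\rangle a=0
\]
on $\cT$ with initial value $a_0$. If the support of $a_0$ is small enough, then $a$ is smooth and compactly supported in $[0,T]\times\cT$, and $a_T$ is supported over $W$. The equation says that $(\partial_t+A)(aw)$ is orthogonal to $w$.

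Set $N=G+\I S(\D\phi)$. Since $N+N^*\geq0$ and $Nw=0$, also $N^*w=0$. By (ii), $N$ restricts to an automorphism of $w^\perp$. So there is a smooth section $b$, supported in $\supp a$, such that $Nb=(\partial_t+A)(aw)$. For $\lambda\geq1$,
\[
(\partial_t+A-\lambda G)\bigl(\E^{-\I\lambda\phi}(aw+\lambda^{-1}b)\bigr)=\lambda^{-1}\E^{-\I\lambda\phi}(\partial_t+A)b.
\]
Let $\psi_t\in C^\infty_{\mathrm c}(\bE)$ be the sum of $\E^{-\I\lambda\phi}(a_tw+\lambda^{-1}b_t)$ over the sheets of $\cT$. Summation over sheets commutes with $A$ and $G$, so $\|(\partial_t+A-\lambda G)\psi_t\|_2=O(\lambda^{-1})$, uniformly in $t$.

Now let $u_t=\E^{t(\I\tilde D-\lambda G^*)}f$. By (i), $\|u_t\|_2\leq\|f\|_2$ when $t\geq0$, whence
\[
\frac{\D}{\D t}\llangle u_t,\psi_t\rrangle=\llangle u_t,(\partial_t+A-\lambda G)\psi_t\rrangle=O(\lambda^{-1}).
\]
By (iv), $\psi_0=a_0w+O(\lambda^{-1})$. Therefore $\llangle u_T,\psi_T\rrangle\to\llangle f,a_0w\rrangle\neq0$ as $\lambda\to\infty$. Since $\psi_T$ is supported in $W$, we may take $B=\lambda G^*$ for large $\lambda$.
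\end{proof}

\section{Finite propagation speed and its converse}\label{sec:main}

As in \cite{CM}, a \emph{solution} is a $C^1$ map $t\mapsto u_t$ from an interval to $L^2(\bE)$, with values in $\dom D^*$, such that $\partial_tu_t=\I D^*u_t$. It is \emph{energy-preserving} if $\|u_t\|_2$ is constant.

\subsection{The upper bound}

\begin{lemma}\label{lem:energy}
Let $W$, $E$ and $Y$ be Borel subsets of $M$. Suppose that every influence curve $\gamma\colon[s,T]\to M$ with $0\leq s\leq T$ and $\gamma(T)\in W$ lies in $Y$, and starts in $E$ if $s=0$. If $u\in C^1([0,T];L^2)\cap C([0,T];\dom\bar D)$ and $F=(\partial_t+A)u$, then
\[
\int_W|u_T|^2\leq\int_E|u_0|^2+2\int_0^T\!\!\int_Y|F|\,|u|.
\]
\end{lemma}
\begin{proof}
Approximate $u$ by its Bernstein polynomials in $t$, and their coefficients by elements of $C^\infty_{\mathrm c}(\bE)$ in the graph norm. We may thus suppose that $u$ is smooth and compactly supported in $[0,T]\times M$. Since $A$ is formally skew-adjoint,
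\[
\partial_t|u|^2+\Div v(u)=2\RE\langle F,u\rangle.
\]
Let $X$ be the average of $v(e)$ over an orthonormal basis of each fibre. It does not depend on the basis, and is a smooth vector field with values in the sets $C_x$. Take a bump function $\chi$ equal to $1$ near the supports of all the $u_t$, and for $\varepsilon>0$ set
\[
\rho=|u|^2+\varepsilon\chi,\qquad Z=\frac{v(u)+\varepsilon\chi X}{\rho},
\]
with $Z=X$ where $\chi=0$. Then $Z$ is smooth, its integral curves are influence curves, and
\[
\partial_t\rho+\Div(\rho Z)=g,\qquad\text{where}\quad g=2\RE\langle F,u\rangle+\varepsilon\Div(\chi X).
\]

Let $\Phi_s(y)$ be the position at time $s$ of the integral curve of $Z$ that passes through $y$ at time $T$, and let $j_s(y)$ be the jacobian of $\Phi_s$. Then
\[
\frac{\D}{\D s}\bigl(\rho(s,\Phi_s(y))\,j_s(y)\bigr)=g(s,\Phi_s(y))\,j_s(y).
\]
If $y\in W$, then this curve lies in $Y$. Followed backwards, it either arrives in $E$ at time $0$ or leaves every compact set, and in the latter case $\rho$ eventually vanishes along it. Integrate along the curve and then over $W$. Since each $\Phi_s$ is injective, we obtain
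\[
\int_W\rho_T\leq\int_E\rho_0+\int_0^T\!\!\int_Y|g|,
\]
and it remains to let $\varepsilon$ tend to $0$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\tilde D$ denote any self-adjoint extension of $D$, and let $f\in L^2(\bE)$.
\begin{enumerate}[(i)]
\item If $D$ is essentially self-adjoint, then $\supp\E^{\I t\bar D}f\subseteq\overline{J_t(\supp f)}$ for all $t\in\R$.
\item Suppose that $u_t$ is an energy-preserving solution, or that $u_t=\E^{\I t\tilde D}f$. If $u_0$ is supported in a compact set $K$, then $\supp u_t\subseteq\overline{J_t(K)}$ when $-R_-(K)<t<R_+(K)$.
\item If $\E^{\I t\tilde D}f$ vanishes near $y$ when $t=t_0$, then it vanishes on a fixed neighbourhood of $y$ for all $t$ near $t_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
With $W$, $E$ and $Y$ as in Lemma~\ref{lem:energy}, we claim that
\begin{equation}\label{eq:mass}
\int_W|u_T|^2\leq\int_E|u_0|^2
\end{equation}
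for all solutions, provided that $D$ is essentially self-adjoint or $Y$ is compact. In the first case, apply the lemma with $F=0$. In the second, apply it to $\chi u$, where $\chi$ is a bump function equal to $1$ near $Y$. Then $\chi u_t\in\dom\bar D$, and $F=S(\D\chi)u$ vanishes on $Y$. By density, \eqref{eq:mass} extends to $u_t=\E^{\I t\tilde D}f$ for all $f$. Replacing $D$ by $-D$ gives the same statements with time reversed, so in (i) and (ii) we may suppose that $t=T>0$.

For (i), take $E=M\setminus\supp f$ and $W=M\setminus\overline{J_T(\supp f)}$. For (ii), the reversed form of \eqref{eq:mass} gives
\[
\|u_T\|_2^2=\|u_0\|_2^2=\int_K|u_0|^2\leq\int_{\overline{J_T(K)}}|u_T|^2.
\]
For (iii), the sets $C_x$ are locally bounded. Hence influence curves of short duration that start or end close to $y$ stay in a compact set on which $\E^{\I t_0\tilde D}f$ vanishes, and we apply \eqref{eq:mass} in both directions of time.
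\end{proof}

Part (ii) contains \cite[Theorem 7.4]{CM}, because $\bar B_D(K,|t|)$ is compact, and so contains $\overline{J_t(K)}$, when $|t|<R_D(K)$.

\subsection{The exact support}

\begin{theorem}\label{thm:main}
Suppose that $\tilde D$ is a self-adjoint extension of $D$ and that $f\in L^2(\bE)$. There is a residual set of potentials $V\in\bV$ for which
\[
\supp\E^{\I t(\tilde D+V)}f\supseteq\overline{J_t(\supp f)}\qquad\forall\ t\in\R.
\]
If $D$ is essentially self-adjoint, then for these $V$ equality holds for all $t\in\R$. In general, it holds when $\supp f$ is compact and $-R_-(\supp f)<t<R_+(\supp f)$.
\end{theorem}
\begin{proof}
The statements on equality follow from the inclusion and Theorem~\ref{thm:upper}, applied to $D+V$. The inclusion is trivial when $t=0$, and by time reversal it suffices to treat positive $t$. Write $u_t^V$ for $\E^{\I t(\tilde D+V)}f$.

Consider the countably many pairs $(W,I)$, where $W$ belongs to a countable base of open sets, $I\subseteq(0,\infty)$ is an open interval with rational endpoints, and $W$ meets $J_t(\supp f)$ for some $t\in I$. Let $\bV_{W,I}$ be the set of $V\in\bV$ such that, for some $T\in I$, the section $u_T^V$ does not vanish almost everywhere in $W$. This set is open, since
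\[
\|u_T^V-u_T^{V'}\|_2\leq T\,\|V-V'\|_\infty\|f\|_2.
\]

To see that it is dense, take $V_0\in\bV$ and apply Proposition~\ref{prp:signal} to $D+V_0$, which has the same influence curves as $D$. Write the resulting $B$ as $-\I(V_1+\I V_2)$, where $V_1,V_2\in\bV$ are compactly supported. There exist $T\in I$ and $\psi\in C^\infty_{\mathrm c}(\bE|_W)$ such that the function
\[
(z_1,z_2)\mapsto\llangle\E^{\I T(\tilde D+V_0+z_1V_1+z_2V_2)}f,\psi\rrangle
\]
is nonzero at $(1,\I)$. This function is entire, by the Dyson series for bounded perturbations. It is therefore nonzero at points of $\R^2$ arbitrarily close to the origin, and $V_0$ lies in the closure of $\bV_{W,I}$.

Now let $V$ belong to all the sets $\bV_{W,I}$, and take $t>0$ and $y\in J_t(\supp f)$. Suppose that $y\notin\supp u_t^V$. By Theorem~\ref{thm:upper}~(iii), there are a basic neighbourhood $W$ of $y$ and a rational interval $I$ around $t$ such that $u_T^V$ vanishes on $W$ for all $T\in I$. This contradicts the fact that $V\in\bV_{W,I}$. Since supports are closed, the theorem follows.
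\end{proof}

The residual set depends on $f$, but for the propagator itself one set suffices.

\begin{corollary}\label{cor:kernel}
Suppose that $D$ is essentially self-adjoint. There is a residual set of $V\in\bV$ such that, for all $t\in\R$ and all open sets $U,W\subseteq M$,
\[
1_W\,\E^{\I t(\bar D+V)}\,1_U\neq0\quad\text{if and only if}\quad W\cap J_t(U)\neq\emptyset.
\]
\end{corollary}
\begin{proof}
If $W\cap J_t(U)$ is empty, apply \eqref{eq:mass} with $E=M\setminus U$. For the converse, intersect the residual sets of Theorem~\ref{thm:main} for countably many sections $f$, whose supports are the closures of the sets in a countable base.
\end{proof}

Recall from \cite{CM} that $D$ is \emph{complete} if all the balls $\bar B_D(K,R)$ with $K$ compact are relatively compact.

\begin{corollary}\label{cor:ball}
Suppose that $D$ is complete and that $C_x=-C_x$ for all $x$. If $f\in L^2(\bE)$ has compact support, then, for a residual set of $V\in\bV$,
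\[
\supp\E^{\I t(\bar D+V)}f=\bar B_D(\supp f,|t|)\qquad\forall\ t\in\R.
\]
\end{corollary}
\begin{proof}
A complete operator is essentially self-adjoint \cite[Corollary 6.2]{CM}. The influence curves are now exactly the subunit curves. By \cite[Proposition 4.8]{CM}, the ball is compact and consists of the endpoints of the subunit curves of duration $|t|$ that start in $\supp f$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Operators between two bundles}
Let $Q$ be any first-order operator between two hermitean bundles, with formal adjoint $Q^+$, and define $D(f,g)=(Q^+g,Qf)$. Since $v(w_1,-w_2)=-v(w_1,w_2)$, the sets $C_x$ are symmetric. If $Q$ is complete, Corollary~\ref{cor:ball} shows that generic solutions fill the balls of its control distance, whether or not H\"ormander's condition holds. The potentials here are general hermitean ones; we make no claim about those of the same off-diagonal form as $D$.

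The corollary also applies to $\D+\D^+$ on a complete riemannian manifold, where $C_x$ is the unit ball. On $\R^3$, Huygens' principle holds for this operator, so $V=0$ is exceptional whenever $f$ is nonzero and compactly supported.

\subsection{A diagonal system}
Take $n\geq2$, and let $D(f_1,\dots,f_n)=(\I\partial_1f_1,\dots,\I\partial_nf_n)$ on $\R^n$, as in \cite[\S8.6]{CM}. The control distance is the $\ell^1$ distance, but $C_x$ is only one face of its unit ball, namely the simplex
\[
\Delta=\{v\in\R^n:v_j\geq0,\ v_1+\dots+v_n=1\}.
\]
For compactly supported $f$ and generic $V$, the support at time $t$ is exactly $\supp f+t\Delta$. For diagonal $V$, it lies in the union of the translates of $\supp f$ by the vertices of $t\Delta$. Thus scalar potentials would not suffice in Theorem~\ref{thm:main}.

Moreover, no one potential works for all $f$. Given $V$, take $f=\E^{-\I(\bar D+V)}g$, where $g$ is nonzero and has very small support. The solution at time $1$ is $g$, whose support contains no translate of $\Delta$.

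\subsection{Incomplete operators}
Let $M=\R^2\setminus\{0\}$ and $D=\I\partial_1$. The smooth functions with compact support off the first axis form a dense subspace that is invariant under translation along that axis, so $D$ is essentially self-adjoint. It is not complete, but \eqref{eq:main} holds for all times. The closure in \eqref{eq:main} is needed, because the support is translated past the origin, while influence curves cannot pass through it.

Finally, let $M=(0,1)$ and $D=\I\partial$, and let $\tilde D$ be the periodic extension. If $\supp f=[a,b]$, where $0<a<b<1$, then $R_+(\supp f)=1-b$. Immediately after this time, the solution reappears near $0$, outside $\overline{J_t(\supp f)}$, whatever the potential. So the range of times for equality in Theorem~\ref{thm:main} cannot be enlarged for general self-adjoint extensions.

\end{document}
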